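# Sharp Bounds for Streett and Parity Complementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhang determined the cost of complementing a Streett automaton with $n$ states and $k$ pairs up to a constant factor in the exponent. We determine that constant for every $k$. The cost is $(c_kn)^n$ up to a polynomial factor for fixed $k$, and $n!\,(k!)^{n-3}$ up to a factor $2^{O(n)}$ for all $k<n/2$. For $n/2\le k\le 2^n$ it is $\Theta\big(\sqrt n+\lg k/\lg(2+\lg^2k/n)\big)^{n^2}$, and for unrestricted $k$ it is $\big((1+o(1))\,n/(e\ln n)\big)^{n^2}$. Parity complementation costs $\Theta(nk^2)^n$. These bounds come from one construction, which is optimal for every individual Streett condition up to a factor $O(n^2)$ and one additional state in the source automaton.

## 1 Introduction

To decide whether an $\omega$-automaton accepts every behavior of a system, one complements the automaton and tests a product for emptiness. The size of the complement governs the cost of this test. For Büchi automata the size is known up to a polynomial factor, and is about $(0.76n)^n$ [Yan08, Sch09]. For Streett automata, which express strong fairness directly, even its logarithm has not been known asymptotically.

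**Related Work.** Early constructions for Streett complementation use $2^{O(nk\lg nk)}$ states [Kla91, Saf92, KV05]. Cai and Zhang [CZ11b] reduced this to $2^{O(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{O(n^2\lg n)}$ for $k=\omega(n)$, and asked for finer bounds. Their proofs give $n^{O(n)}\min(k^{nk},(n!)^n)$. Determinization constructions of the same order followed [CZ12], the smallest being that of Tian, Wang and Duan, with $n^{5n}k^{nk}$ or $n^{5n}(n!)^n$ states [TWD20]. (The lower bounds stated in [TWD20] concern deterministic target automata.)

The best lower bound for complementation is $m!\,(k!)^m$ with $m=n-2k-1$ [CZ11a]. Its maximum over $k$ is $2^{(1/8+o(1))n^2\lg n}$. For large $k$ the two sides are therefore an eighth power apart. Finer results exist for other models. Schewe and Varghese complement transition-based parity automata optimally up to a factor $O(n)$ [SV14], and Emerson–Lei conditions are treated in [HLS24].

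**Ranking-based Complementation.** We combine nested rankings [KV05, CZ11b] with tightness [FKV06], and use a breakpoint [MH84] that examines one rank at a time [Sch09]. For parity automata a similar combination appears in [SV14]. Our nesting follows the Zielonka tree of the condition [Zie98, DJW97], which has also been used to guide rankings in games [HJP26].

Our lower bound uses full automata [Yan08] and develops the bypass track of [CZ11a]. It also counts the breakpoint sets, whose necessity in alternation removal was shown in [BKR10].

**Our Results.** We give a construction that is nearly optimal for each Streett condition separately (Theorem 2). This reduces both upper and lower bounds to counting problems, whose solutions are in Figure 1. In particular, for $k\ge n/2$ the logarithm of the complexity is
$$\Big(\max\Big\{\frac12,\ \frac{\lg\lg k}{\lg n}\Big\}+o(1)\Big)\,n^2\lg n .$$
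For $n\le k\le2^{\sqrt n}$ this is roughly the square root of the previous upper bound. For unrestricted $k$ the upper bound falls by a factor of about $(\ln n)^{n^2}$, and the lower bound rises to about its eighth power.

| Type | Range | Complexity |
|---|---|---|
| Streett | $k$ fixed | $(c_kn)^n\,n^{\pm O(1)}$, with $c_1\approx0.76$, $c_2\approx2.45$ |
| Streett | $1\le k<n/2$ | $n!\,(k!)^{n-3}\,2^{\pm O(n)}$ |
| Streett | $n/2\le k\le2^n$ | $\Theta\big(\sqrt n+\frac{\lg k}{\lg(2+\lg^2k/n)}\big)^{n^2}$ |
| Streett | $k$ unrestricted | $\big((1+o(1))\frac{n}{e\ln n}\big)^{n^2}$ |
| Parity | $1\le k\le(n+1)/2$ | $\Theta(nk^2)^n$ |

*Figure 1: Each entry is both an upper and a lower bound.*

**Paper Organization.** Section 2 fixes notation. Section 3 gives the construction and states its optimality. Section 4 derives the Streett bounds and Section 5 the parity bound. Section 6 lists what remains open. The proofs are in the appendix.

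## 2 Preliminaries

**Automata and Runs.** An automaton $\mathcal A=(\Sigma,Q,Q_0,\Delta,\mathcal F)$ is nondeterministic and has $n=|Q|$ states. For a run $\varrho$, $\mathrm{Inf}(\varrho)$ is the set of states that it visits infinitely often. The *$\Delta$-graph* of a word $w$ has vertex set $Q\times\mathbb N$, with an edge from $(p,l)$ to $(q,l+1)$ when $(p,w(l),q)\in\Delta$. For a finite word the definition is the same, and a *full path* leads from the first level to the last.

**Acceptance Conditions.** A Streett condition $\mathcal F$ consists of pairs $\langle G(i),B(i)\rangle$ of subsets of $Q$, for $1\le i\le k$. A set *violates* $i$ if it meets $G(i)$ and misses $B(i)$. It is *fair* if it violates no index. A run $\varrho$ is accepting if $\mathrm{Inf}(\varrho)$ is fair. Pairs with equal $B$-sets can be merged, so we may assume $k\le2^n$. A *parity* condition is one with $B(1)\subset G(1)\subset\dots\subset B(k)\subset G(k)$.

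The empty set is fair, and so are unions of fair sets. Hence every $X\subseteq Q$ has a largest fair subset $X^\circ$, and
$$(X^\circ\setminus A)^\circ=(X\setminus A)^\circ. \tag{1}$$
A state is *neutral* if it lies in no $G(i)$ and no $B(i)$. We write $\mathcal F^+$ for $\mathcal F$ with one new neutral state added.

**Complexity Measures.** Let $\mathrm{sc}(\mathcal F)$ be the least $N$ such that every automaton with states $Q$ and condition $\mathcal F$, over any finite alphabet, has a complementary Büchi automaton with at most $N$ states. Let $S(n,k)$ be the maximum of $\mathrm{sc}(\mathcal F)$ over Streett conditions with at most $n$ states and at most $k$ pairs. Let $P(n,k)$ be the same maximum over parity conditions. Asymptotic statements are for large $n$. Their constants are absolute unless $k$ is said to be fixed.

## 3 Improved Streett Complementation

Suppose that a part of the $\Delta$-graph uses only states of $X$. A path in this part that visits $X\setminus X^\circ$ infinitely often is rejecting, so only the paths within $X^\circ$ need further attention. Repeating this step leads to the following tree. It is the Zielonka tree with each unfair node merged with its only child.

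**Definition 1 (The Tree $\mathcal Z$).** Each node $v$ of $\mathcal Z$ has a label $X_v\subseteq Q$, and we put $Y_v=X_v^\circ$. The root has label $Q$. A node $v$ has one child for each maximal unfair subset of $Y_v$, labeled by that subset. The *index* $\iota(v)$ of a non-root node is the least index that $X_v$ violates.

Let $h$ be the number of nodes of $\mathcal Z$ and $d$ its height.

**Lemma 1.** *If $v$ is a child of $u$ and $i=\iota(v)$, then $X_v=Y_u\setminus B(i)$, and $Y_v$ misses $G(i)\cup B(i)$. The indices along a branch are distinct and determine its last node. Moreover $d\le k$, and at least $2d$ states are not neutral.*

**Definition 2 (Shape).** A *shape* $T$ is a finite ordered tree with labels $X_v$, and again $Y_v=X_v^\circ$. The root has label $Q$. Each child of $v$ is labeled by some maximal unfair subset of $Y_v$; labels may be repeated or left unused.

1. A node with $r$ children has $r+1$ *gaps*, lying before, between and after its children. All gaps of $T$ are thereby ordered from left to right.
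2. A *position* is a node or a gap. The positions *inside* $v$ are $v$, its descendants, and the gaps of all these nodes.
3. The node $v$ *hosts* the states of $X_v\setminus Y_v$. Each gap of $v$ hosts the states of $Y_v$.
4. The *span* of a gap is that gap. The span of a node is the interval of gaps inside it. We write $\pi\triangleright\pi'$ unless the span of $\pi$ lies entirely to the left of the span of $\pi'$.

By a *leaf* we always mean a non-root leaf.

**Example 1.** Let $Q=\{g_1,b_1,g_2,b_2,q\}$, with the two pairs $\langle\{g_i\},\{b_i\}\rangle$. Give the root one child $v$ labeled $Q\setminus\{b_1\}$, and give $v$ one child labeled $\{g_2,q\}$. There are five gaps $\gamma_0,\dots,\gamma_4$. The node $v$ hosts $g_1$ and spans $\gamma_1,\gamma_2,\gamma_3$. We have $\gamma_1\triangleright v\triangleright\gamma_3$, but not $\gamma_1\triangleright\gamma_3$. Thus a path must pay for this move to the right with a visit to $g_1$.

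**Lemma 2.** *Let $\pi_0\triangleright\pi_1\triangleright\cdots$, where $\pi_j$ hosts $q_j$. Unless $(\pi_j)$ is eventually constant at a gap, $\mathrm{Inf}(q_0q_1\cdots)$ is unfair.*

**Definition 3 (Level Ranking).** A *level ranking* $(T,f)$ is a shape $T$ with a map $f$ from a set $D\subseteq Q$ to the positions of $T$, such that:

- (R1) $f(q)$ hosts $q$ for each $q\in D$;
- (R2) inside each non-root node, $f$ places some state;
- (R3) $D=Q$ or $Q^\circ\not\subseteq D$;
- (R4) if $Q$ is fair, then $f$ places no state in the rightmost gap.

Let $R(\mathcal F)$ be the number of level rankings. By (R2), the shape of a level ranking has at most $n$ leaves. It therefore has at most $nd+1$ nodes and at most $2nd+1\le n^2+1$ gaps.

**Procedure 1 (Ranking Assignment).** *Input:* the $\Delta$-graph of a word rejected by $\mathcal A$. *Output:* a shape, and a position for each vertex of a set $V$.

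If $Q$ is unfair and all of $Q^\circ$ is reachable at infinitely many levels, let $V$ consist of all vertices. Otherwise let $V$ consist of the reachable vertices. Process the root with the set $V$. A node $v$ is processed with a set $V_v$ as follows.

1. Place at $v$ the vertices of $V_v$ with states in $X_v\setminus Y_v$. Let $K$ be the graph induced by the others.
2. Place in the next gap of $v$ all vertices that start no infinite path in $K$. Delete them from $K$, and stop if $K$ is empty.
3. The *cone* of a vertex is the set of vertices reachable from it in $K$, itself included. Choose a cone whose set of states $Z$ is inclusion-minimal. Give $v$ a next child, labeled by a maximal unfair subset of $Y_v$ that contains $Z$. Process the child with this cone, delete the cone from $K$, and return to Step 2.

**Lemma 3.** *Procedure 1 is well defined and terminates. Every edge in $V$ respects $\triangleright$, no infinite path lies in one gap, and every sufficiently late level carries a level ranking.*

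**Procedure 2 (Complementation).** *Input:* $\mathcal A$. *Output:* a Büchi automaton $\mathcal{CA}$.

The states are the subsets of $Q$ and the tuples $(T,f,\gamma,O)$, where $(T,f)$ is a level ranking, $\gamma$ is a gap and $O\subseteq f^{-1}(\gamma)$. The initial state is $Q_0$. The tuples with $O=\emptyset$ are accepting. The transitions on a letter $\sigma$ are as follows.

1. A subset $E$ moves to $\Delta(E,\sigma)$, or to any tuple whose domain contains $\Delta(E,\sigma)$.
2. A tuple $(T,f,\gamma,O)$ may move to $(T,f',\gamma',O')$ if every $(p,\sigma,q)\in\Delta$ with $p\in\operatorname{dom}f$ satisfies $q\in\operatorname{dom}f'$ and $f(p)\triangleright f'(q)$. If $O\ne\emptyset$, then $\gamma'=\gamma$ and $O'=\Delta(O,\sigma)\cap f'^{-1}(\gamma)$. Otherwise $\gamma'$ is the cyclically next gap and $O'=f'^{-1}(\gamma')$.

The number of states depends only on $\mathcal F$. We call it $M(\mathcal F)$.

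**Theorem 1 (Correctness).** *$\mathcal{CA}$ complements $\mathcal A$. Hence*
$$\mathrm{sc}(\mathcal F)\le M(\mathcal F)\le2^n+(n^2+1)2^nR(\mathcal F).$$

One neutral state lets a path step aside while another path passes through its state. This freedom suffices to force any complement to distinguish all level rankings, and essentially all sets $O$ as well.

**Theorem 2 (Optimality).** *For every Streett condition $\mathcal F$ on $n$ states,*
$$R(\mathcal F)\le\mathrm{sc}(\mathcal F^+)\qquad\text{and}\qquad M(\mathcal F)\le(2n^2+3)\,\mathrm{sc}(\mathcal F^+).$$

## 4 Complexity

**Bounding $R(\mathcal F)$.** A level ranking consists essentially of one branch of $\mathcal Z$ for each state. Let $h_q$ be the number of non-root nodes of $\mathcal Z$ whose label contains $q$.

**Lemma 4.** *For every nonempty $E\subseteq Q$,*
$$|E|!\prod_{q\in E}h_q\ \le\ R(\mathcal F)\ \le\ (n+1)\big(3n(d+1)h\big)^n.$$

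**Bounding $h$.** Let $H(n,k)$ be the largest $h$ among conditions with at most $n$ states and at most $k$ pairs. Put
$$\varphi(n,k)=\sqrt n+\frac{\lg k}{\lg(2+\lg^2k/n)} .$$
The Zielonka tree of a general Muller condition can have $n!$ leaves (see [CM24]). Streett conditions have much smaller trees.

**Lemma 5.** *For $2\le k\le2^n$ we have $H(n,k)\le O(\varphi(n,k))^n$. Also $H(n,2^n)\le\big((1+o(1))\,n/(e\ln n)\big)^n$.*

The proof reads a branch backwards. By maximality, one state removed in a step identifies a set $B(i)$ containing all states removed with it. This idea is akin to the minimum fragments of Park and Pham [PP24]. The sets $B(i)$ can be large, but an entropy argument shows that they behave as if they had size $O(\lg k)$. The following conditions attain the bound.

**Example 2 (Threshold Conditions).** Take $r$ groups of states. Each group has a *pool* of $as$ states and *counters* $g_1,\dots,g_a$. It has a pair $\langle\{g_j\},A\rangle$ for each $j$ and each $js$-element subset $A$ of its pool. A set is fair exactly when, for each counter $g_j$ that it contains, it misses fewer than $js$ states of the corresponding pool.

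**Lemma 6.** *Let $ra\ge2$, $m=ra(s+1)\le n-3$ and $2r2^{as}\le k$. Then $S(n,k)\ge(N/n)^m$, where*
$$N=\frac{(ra)!}{(a!)^r}\Big(\frac{(as)!}{(s!)^a}\Big)^r.$$

For fixed $k$ we count with generating functions. Let
$$F_0(x)=e^x,\qquad F_j(x)=\frac{e^x}{1-je^x(F_{j-1}(x)-1)} .$$
Let $\rho_k$ be the radius of convergence of $F_k$, and put $c_k=1/(e\rho_k)$. For example, $\rho_1=\ln\frac{1+\sqrt5}2$.

**Theorem 3 (Streett Bounds).**

- (a) *For each fixed $k\ge1$, $S(n,k)=(c_kn)^n\,n^{\pm O(1)}$.*
- (b) *For $1\le k<n/2$, $S(n,k)=n!\,(k!)^{n-3}\,2^{\pm O(n)}$.*
- (c) *For $n/2\le k\le2^n$, $S(n,k)=\Theta(\varphi(n,k))^{n^2}$.*
- (d) *$S(n,2^n)=\big((1+o(1))\,n/(e\ln n)\big)^{n^2}$.*

## 5 Parity Complementation

For a parity condition $\mathcal Z$ is a path, so the labels of a shape carry no information. Each leaf still has a depth, and so does the node where it separates from the preceding leaf. Theorem 2 shows that a complement must remember both numbers.

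**Theorem 4 (Parity Bound).** *For $1\le k\le(n+1)/2$, $P(n,k)=\Theta(nk^2)^n$.*

In the worst case, the bound $2^{O(n\lg n)}$ of [CZ11b] is therefore $2^{3n\lg n\pm O(n)}$. Up to a factor $2^{O(n)}$, this is the cube of the Büchi bound.

## 6 Concluding Remarks

The logarithms of $S(n,k)$ and $P(n,k)$ are now known asymptotically for all $k$. We obtain polynomially close bounds only for fixed $k$. For growing $k$, the extra state in Theorem 2 can be worth a superpolynomial factor, and we do not know how to remove it. The constant in the base of Theorem 3(c) also remains open. Finally, our lower bounds use alphabets that grow with $n$, and we do not know whether the same constants hold over a fixed alphabet.

## Appendix A: Proofs

### A.1 The Construction

**Proof of Lemma 1.** The set $Y_u\setminus B(i)$ contains $X_v$ and violates $i$, so it equals $X_v$ by maximality. The fair set $Y_v$ misses $B(i)$, hence also $G(i)$. So no proper descendant of $v$ has index $i$. The fair set $Y_u$ meets $G(i)$, hence also $B(i)$. Thus $Y_u\setminus Y_v$ contains a state of $B(i)$ and a state of $G(i)\setminus B(i)$. All claims follow. ∎

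**Proof of Lemma 2.** If only finitely many $\pi_j$ are nodes, the sequence ends in gaps that never move right, so it is eventually constant.

Otherwise let $v$ be a node of least depth that occurs infinitely often. Discard a prefix so that no proper ancestor of $v$ occurs. Each remaining position is entirely right of $v$, inside $v$, or entirely left of $v$. These three classes can be traversed only in that order. Since $v$ recurs, the sequence eventually stays inside $v$. The set of recurring states is then contained in $X_v$ but not in $X_v^\circ$, so it is unfair. ∎

**Proof of Lemma 3.** The set $V$ is closed under successors, and no infinite path in it has a fair Inf-set. This is clear when $V$ is the reachable part. In the other case, such a path would eventually stay in $Q^\circ$, and so would meet a reachable vertex.

In Step 3 every vertex of $K$ has a successor in $K$. By minimality, every vertex of the chosen cone has a cone with the same state set $Z$. So the cone contains an infinite path with Inf-set $Z$. Hence $Z$ is unfair and the child exists. The cones chosen at $v$ are disjoint and each meets all late levels, so $v$ has at most $n$ children. The depth is at most $d$. This proves termination, and (R2) at late levels.

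Consider an edge, and the deepest $v$ such that $V_v$ contains both ends. If one end is placed at $v$, the two spans intersect. Otherwise both ends are in one gap of $v$, or they were deleted from $K$ at different times. Each deleted set is closed under successors in the current $K$, so in the last case the edge goes left. Thus edges respect $\triangleright$. By Step 2, no gap contains an infinite path.

(R1) is immediate, and (R3) holds at late levels by the choice of $V$. Suppose that $Q$ is fair. Then $V$ is the reachable part and the root hosts nothing. So a predecessor in $V$ of a vertex in the rightmost gap is again in that gap. By König's lemma this gap meets only finitely many levels, which gives (R4). ∎

**Proof of Theorem 1.** Fix an accepting run of $\mathcal{CA}$. From some point on, it assigns to any run of $\mathcal A$ a sequence of positions that respects $\triangleright$. This sequence cannot remain in one gap: once the pointer $\gamma$ moved to that gap, $O$ would never become empty again. By Lemma 2 the run of $\mathcal A$ is rejecting.

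Conversely, on a rejected word let $\mathcal{CA}$ follow the subset construction up to a late level, and then the level rankings of Lemma 3. If $O$ stayed nonempty from some point on, König's lemma would give an infinite path in one gap. So this run accepts. ∎

### A.2 Optimality

**Proof of Theorem 2.** Let $t$ be the new neutral state. Let $\mathcal A^+$ have condition $\mathcal F^+$ and initial state $t$. Its letters are the binary relations on $Q\cup\{t\}$, each acting as its own transition relation. Let $\mathcal C$ be a complementary Büchi automaton with $N$ states.

Call $(T,f,O)$ a *split ranking* if $(T,f)$ is a level ranking and $O$ is either empty or a nonempty proper subset of $f^{-1}(\gamma)$ for some gap $\gamma$. Let $R'\ge R(\mathcal F)$ be the number of split rankings. Counting separately the tuples with $O=\emptyset$ or $O=f^{-1}(\gamma)$ gives $M(\mathcal F)\le2^n+2(n^2+1)R'$. It suffices to prove $N\ge2^n$ and $N\ge R'$.

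For $D,D'\subseteq Q$, the automaton $\mathcal C$ accepts
$$(\{t\}\times D)\ \big((Q\setminus D')\times\{t\}\big)\ \{(t,t)\}^\omega$$
exactly when $D\subseteq D'$. So accepting runs on the $2^n$ words with $D=D'$ are in distinct states after one letter, and $N\ge 2^n$.

Now fix a split ranking $(T,f,O)$ with domain $D$. We will find a state of $\mathcal C$ from which it can be reconstructed. If $O\neq\emptyset$, let $\gamma$ be its gap, put $\bar O=f^{-1}(\gamma)\setminus O$, and fix $o\in O$ and $\bar o\in\bar O$. Otherwise put $\bar O=\emptyset$.

*Step 1: tours.* The *trace* of a path is the set of states of $Q$ on it. For $x_0,\dots,x_m\in Q$ with $m\ge1$, the *tour* $[x_0,\dots,x_m]$ is the word of length $m$ whose $\Delta$-graph is the union of the following paths:

- the *traveler* $x_0\cdots x_m$;
- for each $q\in Q$, the *resident* of $q$, which is at $t$ on the levels $0<j<m$ with $x_j=q$, and at $q$ on all other levels.

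These paths are disjoint on the inner levels, so they are the only full paths. The resident of $q$ has trace $\{q\}$.

Call a sequence $x_0,\dots,x_m$ *legal* in either of two cases:

- $x_0,x_m\notin D$;
- $x_0,x_m\in D$, and there are positions $f(x_0)=\pi_0\triangleright\dots\triangleright\pi_m=f(x_m)$ with $\pi_j$ hosting $x_j$. If $x_0\in O$ and $x_m\in\bar O$, we also require that not all $\pi_j$ equal $\gamma$.

For each triple (first state, trace, last state) that some legal sequence has, choose one such sequence. Let $u$ be the concatenation of their tours.

For each state $q$ placed in a gap, say a gap of $v$, we define a word $z_q$. If $X_v\ne Y_v$, choose $x\in X_v\setminus Y_v$, and let $z_q$ be $[q,x,q]$ with the resident of $q$ omitted. Otherwise $v$ is the root and $Q$ is fair. Then $z_q$ is the identity on $Q\setminus\{q\}$, and we call its edges residents as well.

Let $z$ consist of the words $z_q$ with $q\notin\bar O$, then $[\bar o,o]$ if $O\ne\emptyset$, and then the words $z_q$ with $q\in\bar O$. Put
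$$w=(\{t\}\times D)\,(u^{N+1}z)^\omega .$$

*Step 2: $\mathcal A^+$ rejects $w$.* After the first letter, a run is a concatenation of residents and travelers with ends in $D$. Replace each resident of $q$ by the constant sequence $q$, at position $f(q)$. This does not change which states of $Q$ recur. Give the traveler of $z_q$ the positions $f(q),v,f(q)$, and give the other travelers positions that witness their legality. The resulting sequence respects $\triangleright$.

A path that crosses $z$ within one gap must start at $\bar o$ and end at $o$. It cannot then return to $\bar o$ within $\gamma$ during $u^{N+1}$. So the positions are not eventually constant at a gap, and the run is rejecting by Lemma 2.

*Step 3: choosing a state.* Fix an accepting run of $\mathcal C$ on $w$. In the $j$-th factor $u^{N+1}$, some state $s_j$ appears twice among the states reached after $1,\dots,N+1$ copies of $u$. Call $s$ *recurrent* if $s=s_j$ for infinitely many $j$.

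The following notions depend only on $\mathcal C$ and a state $s$.

- $D(s)$ is the set of $q\in Q$ such that some word leads $\mathcal C$ to $s$ and $\mathcal A^+$ to $q$ from initial states.
- $p\xrightarrow{Z}q$ means that some nonempty word labels a loop at $s$ and has a full path from $p$ to $q$ with trace $Z$.
- $p\overset{Z}{\Rightarrow}q$ means the same, with a loop that visits an accepting state.

Arrows compose by taking unions of traces, and a composite is a double arrow if one of its factors is. Since $\mathcal C$ and $\mathcal A^+$ accept no common word,
$$p\in D(s)\ \text{ and }\ p\overset Z\Rightarrow p\quad\text{imply that $Z$ is unfair.}\tag{2}$$

Every recurrent $s$ has the following three properties.

(F1) *A legal sequence from $p$ to $q$ with trace $Z$ gives $p\xrightarrow Zq$.* Indeed, $s$ has a loop on a positive power of $u$. Follow residents before and after the appropriate traveler.

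(F2) *If $p$ is inside a non-root node $v$, then $p\overset Z\Rightarrow p$ for some $Z\subseteq X_v$.* Take a segment of the run between two occurrences $s_j=s_{j'}=s$ that includes an accepting state. Follow the resident of $p$, except in $z_p$, where we follow the traveler.

(F3) *$D(s)=D$.* Every state of $D$ has a path to itself across $u$. It also has one across $z$, unless $Q$ is fair and the state lies in a gap of the root. For such a state $q$, (R4) and (R2) give a state $p$ inside a child of the root to its right, and the sequence $p,q$ is legal. So all of $D$ is reachable after every copy of $u$, and $D\subseteq D(s)$.

Now let $q\notin D$. By (R3) there is $q'\in Q^\circ\setminus D$. The sequence $q,q'$ is legal, and so is a round trip from $q'$ with trace $Q^\circ$. The residents of $q$ and $q'$ cross $z$. So the suffix of $w$ after an occurrence $s_j=s$ is accepted by $\mathcal A^+$ from $q$, and by $\mathcal C$ from $s$. Hence $q\notin D(s)$.

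We can also choose the recurrent state $s$ so that it has a fourth property.

(F4) *If $O\ne\emptyset$ and $\gamma$ is a gap of $v$, there is no arrow $o\xrightarrow Z\bar o$ with $Z\subseteq Y_v$.*

Suppose that every recurrent state had such an arrow. For all large $j$, insert the corresponding loop at the first of the two occurrences of $s_j$. The new word is accepted by $\mathcal C$. In $\mathcal A^+$, reach $o$ at the first insertion, and then repeat the following:

1. move to $\bar o$ in the inserted word;
2. make a round trip with trace $Y_v$ in the next copy of $u$;
3. wait at $\bar o$, return to $o$ in $z$, and wait there for the next insertion.

The states of $Q$ that recur on this run form the fair set $Y_v$. So $\mathcal A^+$ accepts the new word too, a contradiction.

*Step 4: $s$ determines $(T,f,O)$.* We work down from the root. By (F3) we know which states are inside the root. Suppose that we know the label of $v$ and the set $D_v$ of states inside $v$. Put $Y=Y_v$. The states at $v$ itself are those of $D_v\setminus Y$.

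The states of $D_v\cap Y$ fall into *blocks*, ordered from left to right. There is one block for each child of $v$ and one for each nonempty gap of $v$. If $O\neq\emptyset$ and $\gamma$ is a gap of $v$, we count $\gamma$ as two blocks, with $O$ to the left of $\bar O$. We claim that for $p,q\in D_v\cap Y$,
$$p\xrightarrow Zq\text{ for some }Z\subseteq Y\iff\text{the block of $p$ is not left of the block of $q$.}\tag{3}$$

For the implication from right to left, use (F1). If $p$ and $q$ are inside the same child $c$, take the sequence $p,x,q$ with $x\in X_c\setminus Y_c$. Otherwise take the sequence $p,q$.

For the converse, suppose that the block of $p$ is strictly right of that of $q$, and yet $q\xrightarrow Zp$ with $Z\subseteq Y$. If these blocks are $\bar O$ and $O$, then $o\to q\to p\to\bar o$ contradicts (F4).

In all other cases, since gaps and children alternate, there are a gap $\gamma'$ and a child $c$ of $v$ lying weakly between $q$ and $p$. Choose a state $r$ inside $c$. There are legal sequences from $p$ to $r$ and from $r$ to $q$ within $Y$. One of them can pass through $\gamma'$ and list all of $Y$ there. Composing with (F2) at $r$ and with $q\xrightarrow Zp$ gives $p\overset Y\Rightarrow p$. This contradicts (2) and proves (3).

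Thus $s$ determines the ordered list of blocks. For $p\in D_v\cap Y$, let $U(p)$ be the union of all $Z\subseteq Y$ with $p\xrightarrow Zp$.

- If $p$ is in a gap of $v$, a round trip in that gap shows that $U(p)=Y$.
- If $p$ is inside a child $c$, a round trip through $c$, a gap of $c$, and $c$ again shows that $X_c\subseteq U(p)$. Composing finitely many loops with the one from (F2) shows, by (2), that $U(p)$ is unfair. By maximality, $U(p)=X_c\neq Y$.

So we learn which blocks are children, and their labels. The blocks before, between and after the children give the contents of the gaps. Two adjacent blocks that are not children can only be $O$ and $\bar O$, so we also detect $O$ if it lies in a gap of $v$. We then continue in each child.

Distinct split rankings therefore yield distinct states, and $N\ge R'$. ∎

### A.3 Counting

**Proof of Lemma 4.** For the lower bound, order $E$. For each $q\in E$ choose a nonempty branch of $\mathcal Z$ whose last label contains $q$. Attach separate copies of these branches to the root, in the chosen order. Place $q$ at its leaf or in the gap of its leaf, whichever hosts it. Place all other states at the root or in its first gap. The resulting level rankings are distinct.

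For the upper bound, encode a level ranking with $m$ leaves as follows.

1. From left to right, name one *representative* state inside each leaf. Each has at most $n$ choices.
2. For each leaf, give its branch in $\mathcal Z$ and the depth at which it leaves the preceding branch. There are at most $(d+1)h$ choices.
3. For each other state, give its position or declare it outside the domain. There are at most $3(nd+1)$ choices.

Summing over $0\le m\le n$ gives the bound. ∎

**Proof of Lemma 5.** Consider a branch with labels $X_0=Q,X_1,\dots,X_p$. Put
$$Y_j=X_j^\circ,\qquad A_j=Y_{j-1}\setminus X_j,\qquad s_j=|A_j|\ge1,\qquad U_j=A_1\cup\dots\cup A_j .$$
The sets $A_j$ determine the branch. For $j\ge1$ the sets $A_j$ and $X_j\setminus Y_j$ are nonempty and pairwise disjoint, so $\sum_j(s_j+1)\le n$.

By (1), $Y_j=(Q\setminus U_j)^\circ$. For $b\in A_j$ the set $X_j\cup\{b\}$ is fair by maximality, so (1) also gives
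$$X_j\cup\{b\}=\big(Q\setminus(U_j\setminus\{b\})\big)^\circ .$$
Hence **$U_j$ and any one $b\in A_j$ determine $X_j$**, and with it the index $i$ of that node. By Lemma 1, $B(i)$ contains $A_j$ and misses $A_{j+1},\dots,A_p$.

Fix $U_p$ and $s_1,\dots,s_p$, in one of at most $4^n$ ways. Let $N\ge1$ be the number of branches with these data, and let $L=\ln k+1$. We claim that
$$N\le e^n\prod_j\frac{n\,(L+s_j)^{s_j-1}}{s_j!}.\tag{4}$$

Choose one of the $N$ branches uniformly. List $A_p,A_{p-1},\dots,A_1$, each in a uniformly random order. The resulting sequence $x_1,x_2,\dots$ has entropy $\ln(N\prod_j s_j!)$. Let $\mu_\tau$ be the distribution of $x_\tau$ given $x_1,\dots,x_{\tau-1}$, and put $\eta_\tau(x)=\sum_{\tau'\le\tau}\mu_{\tau'}(x)$. By the chain rule, the entropy equals $\mathbb E\sum_\tau\mathrm{Ent}(\mu_\tau)$.

Let $\theta_i$ be the first time that the sequence meets $B(i)$, or $\infty$ if it never does. Put $\Lambda_i=\sum_{\tau<\theta_i}\mu_\tau(B(i))$. Since $(1-y)e^y\le1$, the process
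$$\mathbf 1[\theta_i>\tau]\,\exp\Big(\sum_{\tau'\le\tau}\mu_{\tau'}(B(i))\Big)$$
is a nonnegative supermartingale. It starts at $1$ and its maximum is $e^{\Lambda_i}$. The maximal inequality gives $\Pr[\Lambda_i\ge y]\le e^{-y}$. So $\Lambda=\max_i\Lambda_i$ satisfies
$$\mathbb E\Lambda\le\int_0^\infty\min(1,ke^{-y})\,dy=L .$$

At the time when the first element of $A_j$ is listed, we use $\mathrm{Ent}(\mu_\tau)\le\ln n$. At each of the next $s_j-1$ times, the history determines $U_j$ and one element of $A_j$, and hence the index $i$. So $\mu_\tau$ is supported on $B(i)$. Moreover $\theta_i$ is the time when the first element of $A_j$ was listed, so $\sum_{x\in B(i)}\eta_\tau(x)\le\Lambda+s_j$. Write $\ln^+=\max(\ln,0)$. Summing over the support of $\mu_\tau$ and using Jensen's inequality,
$$\mathrm{Ent}(\mu_\tau)=\sum_x\mu_\tau(x)\ln\frac{\eta_\tau(x)}{\mu_\tau(x)}+\sum_x\mu_\tau(x)\ln\frac1{\eta_\tau(x)}\le\ln(\Lambda+s_j)+\sum_x\mu_\tau(x)\ln^+\frac1{\eta_\tau(x)} .$$

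For fixed $x$, the sum $\sum_\tau\mu_\tau(x)\ln^+(1/\eta_\tau(x))$ is a lower Riemann sum of $\ln^+(1/y)$. It is thus at most $\int_0^1\ln(1/y)\,dy=1$. So the last terms contribute at most $n$ in total. Finally $\mathbb E\ln(\Lambda+s_j)\le\ln(L+s_j)$, and (4) follows.

Put $s=s_j$ and $y=1+L/s$. The $j$-th factor of (4) is at most $e^sny^{s-1}$. It suffices to show that $(ny^{s-1})^{1/(s+1)}=O(\varphi)$, because $\sum_j(s_j+1)\le n$.

If $y\le3\sqrt n$, this quantity is at most $3\sqrt n$. Otherwise $L/s\ge2\sqrt n$, so $y\le2L/s$ and $\lambda=\ln(L^2/n)\ge\ln4$. Using $s^2\le2^{s+1}$, we get
$$(ny^{s-1})^{1/(s+1)}\le\frac{4L}{s}\,e^{-\lambda/(s+1)}\le\frac{8L}{e\lambda}=O(\varphi).$$
This proves the first bound.

For the second bound, map each $A_j$ to $j$ and all other states to $0$. At least $p$ states go to $0$. So with $y=p+1$ there are at most $\binom np y^{n-p}$ nodes at depth $p$. If $y\le n/\ln^2n$, this is at most $(2n/\ln^2n)^n$.

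Otherwise put $\lambda=\ln n-4\ln\ln n-1$. Since $p!\ge(y/e)^p$, the number is at most
$$y^n(en/y^2)^p\le y^ne^{-\lambda(y-1)}\le e^\lambda\Big(\frac n{e\lambda}\Big)^n .$$
Summing over $p\le n/2$ finishes the proof. ∎

**Proof of Lemma 6.** Take the condition of Example 2, on a set $Q'$ of $m$ states. It has at most $r2^{as}$ pairs. Call a set *regular* if in each group, for some $j\geq 0$, it misses exactly $js$ pool states and exactly the counters $g_1,\dots,g_j$. Regular sets are fair.

Remove $s$ further states of one pool from a regular set. The result is a maximal unfair subset. Its largest fair subset is obtained by removing $g_{j+1}$, and is regular again. This gives $N$ branches of length $ra$.

By symmetry, a given pool state $q$ is removed in the last step of $N/(ra)$ of these branches. The last step is determined by the earlier ones. Dropping it shows that $h_q\ge N/n$.

To cover the counters too, take two such conditions $\mathcal F_1,\mathcal F_2$ on $Q'$ with disjoint sets of counters. Add states $t_1,t_2$, add $t_e$ to every $B$-set of $\mathcal F_e$ for $e=1,2$, and let $\mathcal F$ consist of all resulting pairs.

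A set containing both $t_1$ and $t_2$ is fair. A set containing $t_2$ but not $t_1$ is fair exactly when its part in $Q'$ is fair for $\mathcal F_1$. So adding $t_2$ to the non-root labels of a branch for $\mathcal F_1$ gives a branch for $\mathcal F$. The same holds with the two roles exchanged.

Every $q\in Q'$ is a pool state of one of the two conditions, so $h_q\ge N/n$ for $\mathcal F$. Now apply Lemma 4 with $E=Q'$, and then Theorem 2. The condition $\mathcal F^+$ has $m+3$ states. ∎

### A.4 The Streett and Parity Bounds

For $k<n/2$, the *standard condition* has $n-1$ states and the pairs $\langle\{g_i\},\{b_i\}\rangle$ for $1\le i\le k$, on $2k$ distinct states. The other states are neutral. Every sequence of distinct indices is a branch of its tree $\mathcal Z$.

**Proof of Theorem 3(a).** A *$j$-layout* of a finite set is an ordered partition $E_0,C_1,E_1,\dots,C_r,E_r$ in which only the $E_i$ may be empty. Each $C_i$ carries one of $j$ symbols and a $(j-1)$-layout of $C_i$. For $j=0$ we require $r=0$. The numbers $a_j(m)$ of $j$-layouts of an $m$-element set have exponential generating function $F_j$.

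Put $\rho_0=\infty$. By induction, $\Phi(x)=je^x(F_{j-1}(x)-1)$ has positive coefficients in all degrees at least one, and increases from $0$ to $\infty$ on $[0,\rho_{j-1})$. So $\rho_j$ is the solution of $\Phi=1$ in this interval. It is a simple pole of $F_j$, and the only singularity in $|x|\le\rho_j$. Therefore $a_k(m)=\Theta(m!\,\rho_k^{-m})$. This is the usual argument for supercritical sequences [FS09].

*Upper bound.* Consider a tuple $(T,f,\gamma,O)$ with domain $D$. Move the states at each node into its first gap. Record the index of each non-root node among the indices not used above it. Replace $O$ by one new element $*$, placed in $\gamma$.

The result is a $k$-layout of $(D\setminus O)\cup\{*\}$. Together with $D$ and $O$ it determines the tuple, because the indices determine the labels, and the labels tell which states were moved. Hence
$$M(\mathcal F)\le2^n+\sum_i\binom ni2^ia_k(n-i+1)=O\big((n+1)!\,\rho_k^{-n}\big).$$

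*Lower bound.* Use the standard condition, and take any $k$-layout of all but one of its neutral states. Put the remaining neutral state inside an additional last child of the root. Put all $g_i$ and $b_i$ in the first gap. This gives $a_k(n-2k-2)$ level rankings. Theorem 2 and Stirling's formula finish the proof. ∎

**Proof of Theorem 3(b).** *Lower bound.* In the standard condition, neutral states have $h_q\ge k!$. The other states have $h_q\ge(k-1)!$, except for $b_1$ when $k=1$, which we leave out of $E$. Lemma 4 and Theorem 2 give
$$S(n,k)\ge(n-2)!\,(k!)^{n-1}k^{-2k}.$$
Now use $k^{2k}\le e^{2k}(k!)^2$.

*Upper bound.* We may assume $d\ge1$, since otherwise $R(\mathcal F)\le2^n$.

First consider shapes with $n$ leaves. A level ranking then has exactly one state inside each leaf. Among the positions that it uses, hosting and $\triangleright$ depend only on the sequence of leaf labels. So $\mathcal{CA}$ remains correct if we keep only one such shape for each sequence of leaf labels.

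By (1) and Lemma 1, a label is determined by its index and the set of earlier indices. There are thus at most $k2^k\le4^k$ leaf labels. The retained shapes with $n$ leaves carry at most $n!\,4^{kn}\le n!\,(k!)^{n/2}2^{O(n)}$ level rankings. This is within the required bound for $n\ge6$.

For shapes with fewer leaves we refine the encoding of Lemma 4. Put $r=k-d$ and $\beta=12\,k!\,(r+1)/r!$. A new branch leaves the preceding one at a depth $j<d$, and ends with some number $c\ge r$ of indices unused. So it has at most
$$\sum_{j<d}\ \sum_{c\ge r}\frac{(k-j)!}{c!}\le\beta$$
choices. If its representative lies in $G(i)\cup B(i)$, then by Lemma 1 the index $i$ can occur only last. In that case the number of choices is at most
$$\sum_{j<d}\ \sum_{c\ge r}\frac{(k-j)!}{c!}\cdot\frac{c+1}{k-j}\le2(k-1)!\cdot\frac{2e(r+1)}{r!}\le\frac\beta k .$$
A state that is not a representative has at most $6nd\le n\beta/k$ choices.

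At least one state is not a representative, and we charge it $6nd$. Each of the other $n-1$ states costs at most $n\beta$. At least $2d-1$ of them are not neutral, and these cost at most $n\beta/k$. Summing over the number of leaves, we obtain at most
$$6n^2d\,(n\beta)^{n-1}k^{1-2d}$$
level rankings. Now $k^{-2d}=k^{2r}k^{-2k}\le(4^r)^{n-1}(k!)^{-2}$, and $4^r\beta=O(k!)$. So this number is at most $n!\,(k!)^{n-3}2^{O(n)}$. The components $\gamma$ and $O$ cost a further factor $2^{O(n)}$. ∎

**Proof of Theorem 3(c) and (d).** Theorem 1 and Lemma 4 give $S(n,k)\le n^{O(n)}H(n,k)^n$. Both upper bounds follow from Lemma 5.

For the lower bound in (c), let $\ell=\lg k$. If $\ell\le\sqrt n$, then $\varphi\le2\sqrt n$, and part (b) with $\lceil n/2\rceil-1$ pairs suffices. If $\ell>\sqrt n$, put
$$r=\lceil2n/\ell\rceil,\qquad s=\lceil\lg(2+\ell^2/n)\rceil,\qquad a=\Big\lfloor\frac{n-3}{r(s+1)}\Big\rfloor .$$
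Then $a=\Theta(\ell/s)=\Theta(\varphi)$ and $m=ra(s+1)=n-O(\sqrt n\lg n)$. Also $as\le\ell/2$ and $r\le3\sqrt n$, so $2r2^{as}\le k$ for large $n$. Thus Lemma 6 applies.

Using $(x/e)^x\le x!\le x^x$ and $r/a\ge n/\ell^2\ge2^{-s}$, we get
$$N\ge e^{-m}(ra^s)^{ra}\ge\Big(\frac a{2e}\Big)^m .$$
Hence $S(n,k)\ge(a/2e)^{m^2}n^{-n}=\Omega(\varphi)^{n^2}$.

For (d), take $r=1$, $s=\lceil\ln n\rceil$ and $a=\lfloor(n-3)/(s+1)\rfloor$. Then $m=n-O(\ln n)$ and $as=n-(1+o(1))\,n/\ln n$. By Stirling's formula,
$$\ln N=as\ln a-O(a\ln s)=n\,(\ln n-\ln\ln n-1+o(1)).$$
Lemma 6 gives the claim. ∎

**Proof of Theorem 4.** The sets $Y\setminus B(i)$ are nested, so by Lemma 1 each node of $\mathcal Z$ has at most one child. Thus $h=d+1\le k+1$. Theorem 1 and Lemma 4 give the upper bound.

For the lower bound, let $\kappa=\min(k,\lfloor(n-1)/2\rfloor)=\Theta(k)$. List $n-1$ states as $b_1,g_1,\dots,b_\kappa,g_\kappa$, followed by neutral states. Let $B(i)$ and $G(i)$ be the initial segments ending at $b_i$ and $g_i$. This is a parity condition, and so is $\mathcal F^+$.

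The label at depth $j\ge1$ consists of the states from $g_j$ on. So a state $q$ lies in the labels down to a depth $d_q$, which is $i-1$ for $b_i$, $i$ for $g_i$, and $\kappa$ for neutral states.

Place $b_1$ in the first gap, and order the other $m=n-2$ states as $q_1,\dots,q_m$. Give $q_j$ its own leaf, at any depth in $(d_{q_j}/2,\,d_{q_j}]$. Let the branches of $q_j$ and $q_{j+1}$ separate at any depth in $[0,\min(d_{q_j},d_{q_{j+1}})/2]$. All these choices give distinct level rankings.

Since $\min(x,y)\ge xy/\kappa$ for $0\le x,y\le\kappa$, their number is at least
$$m!\,4^{-m}\kappa^{2m-1}\prod_{j}(d_{q_j}/\kappa)^3 .$$
Here $\prod_j(d_{q_j}/\kappa)=(\kappa!/\kappa^\kappa)^2\ge e^{-2\kappa}$. So $R(\mathcal F)\ge\Omega(nk^2)^n$, and Theorem 2 applies. ∎
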